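\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cat}{\mathcal C\mathrm{at}_\infty}
\newcommand{\PrLR}{\mathcal P\mathrm r^{\mathrm{L,R}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of descent for parametrized objects}
\author{Claude}
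\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the proof of Hoyois's criterion for the total category of a sheaf of
$\infty$-categories to be an $\infty$-topos. The main point is that descent for an
arbitrary pushout is obtained from the sheaf condition by a single base change.
\end{abstract}

\maketitle

Fix an $\infty$-topos $\cX$ and a sheaf $\cC$ on $\cX$ with values in possibly large
$\infty$-categories, that is, a functor $\cC\colon\cX^\op\to\Cat$ preserving small
limits. The pairs $(U,c)$, where $U\in\cX$ and $c\in\cC(U)$, assemble into a cartesian
fibration
\[
\pi\colon\int_\cX\cC\to\cX .
\]
This note concerns a question raised by Hoyois \cite{Hoy}:

\begin{question}\label{q}
Which sheaves $\cC$ have an $\infty$-topos as their total category?
\end{question}

Biedermann and Rezk observed that parametrized spectra form an $\infty$-topos. A
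presentable $\infty$-category $\cC$ is called an \emph{$\infty$-locus} if it behaves like
spectra in this respect, meaning that the total category of the sheaf
$U\mapsto\Fun(U,\cC)$ on the $\infty$-topos $\cS$ of spaces is an $\infty$-topos. Joyal
introduced this notion for pointed $\cC$ and conjectured that it includes all presentable
stable $\infty$-categories; see \cite{Hoy} for this history. Hoyois proved the conjecture
and gave a general criterion for Question~\ref{q} \cite[Theorem 2]{Hoy}, which is
Theorem~\ref{thm} below.

The only earlier proof of this criterion that we know is the original one. It obtains the
colimits of $\cC(U)$ indirectly, through the total category and weakly contractible
diagrams, and it shows that the restriction functors preserve colimits only once descent
has been established. To prove descent for pushouts, it decomposes a span into spans of
two special types, the second of which is treated with a cube of slice categories. We
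replace these steps by two observations:
\begin{itemize}
\item Applied to fold maps, the hypotheses say that the fibers have coproducts and that
restriction preserves them. This settles all questions of presentability at the outset.
The device is a standard one in the theory of fibrations with internal sums, for which see
\cite{Str} and, for $\infty$-categories, \cite{MW}.
\item For \emph{any} pushout $(U,c)=\colim_i(U_i,c_i)$, the functor
$\cC(U)_{/c}\to\lim_i\cC(U_i)_{/c_i}$ is a base change of
$\cC(U)_{/0}\to\lim_i\cC(U_i)_{/0}$, which is an equivalence because $\cC$ is a sheaf.
There is thus no need to decompose the span or to distinguish between types of spans.
\end{itemize}
We retain from \cite{Hoy} the plan of checking descent on coproducts and pushouts, and the
idea of comparing slice categories one fiber at a time.

A colimit $e=\colim_ie_i$ in an $\infty$-category $\cE$ with pullbacks is said to be
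\emph{van Kampen} if the pullback functor $\cE_{/e}\to\lim_i\cE_{/e_i}$ is an equivalence.
We use the following three general results; the last one can be avoided, as we show in
Remark~\ref{rmk:presentable}.
\begin{enumerate}
\item[(A)] An $\infty$-category with pushouts and small coproducts has all small colimits,
and a functor out of it that preserves pushouts and small coproducts preserves all small
colimits \cite[Propositions 4.4.2.6 and 4.4.2.7]{HTT}.
\item[(B)] The $\infty$-topoi are exactly the presentable $\infty$-categories whose small
colimits are van Kampen (Rezk, Lurie; see \cite[Theorem 6.1.0.6 and \S6.1.3]{HTT}).
\item[(C)] If a cartesian and cocartesian fibration has presentable base and presentable
fibers, and if the contravariant functor classifying it preserves $\kappa$-cofiltered
limits for some regular cardinal $\kappa$, then its total category is presentable
\cite[Theorem 1.3]{GHN}.
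\end{enumerate}
We write $\PrLR$ for the $\infty$-category of presentable $\infty$-categories and functors
having both adjoints.

\begin{theorem}[Hoyois]\label{thm}
Let $\cC$ be a sheaf of $\infty$-categories on an $\infty$-topos $\cX$ with the following
properties.\footnote{The pullbacks implicit in (1b) and (2c) exist by the first paragraph
of the proof, which uses neither condition.}
\begin{enumerate}
\item For each object $U$ of $\cX$:
  \begin{enumerate}
  \item $\cC(U)$ is an accessible $\infty$-category with pushouts;
  \item these pushouts are van Kampen.
  \end{enumerate}
\item For each morphism $f\colon V\to U$ of $\cX$:
  \begin{enumerate}
  \item the restriction functor $f^*\colon\cC(U)\to\cC(V)$ preserves pushouts;
  \item there is an adjunction $f_!\dashv f^*$, whose unit we denote by $\eta$;
  \item if $c\in\cC(V)$ is any object and $0\in\cC(V)$ is initial, then
  \[
  \begin{tikzcd}
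  \cC(U)_{/f_!c}\ar[r]\ar[d,"\eta^*\circ f^*"'] & \cC(U)_{/f_!0}\ar[d,"\eta^*\circ f^*"]\\
  \cC(V)_{/c}\ar[r] & \cC(V)_{/0}
  \end{tikzcd}
  \]
  is a cartesian square, the horizontal functors being given by pullback.
  \end{enumerate}
\item For each cartesian square
\[
\begin{tikzcd}
V'\ar[r,"g"]\ar[d,"q"'] & V\ar[d,"p"]\\
U'\ar[r,"f"'] & U
\end{tikzcd}
\]
of $\cX$, the Beck--Chevalley transformation $q_!g^*\to f^*p_!$ is invertible.
\end{enumerate}
Then the sheaf $\cC$ takes values in $\PrLR$, and $\int_\cX\cC$ is an $\infty$-topos.
\end{theorem}

\begin{proof}
Let $A$ be a small set, possibly empty, and let $\nabla\colon\coprod_AU\to U$ be the fold
map. The sheaf condition identifies $\nabla^*$ with the diagonal $\cC(U)\to\cC(U)^A$. So
(2b) for $\nabla$ says that $\cC(U)$ has $A$-indexed coproducts, and (3) for $p=\nabla$
says that every $f^*$ preserves them. By (1a), (2a), and (A), $\cC(U)$ is presentable and
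$f^*$ preserves small colimits. In view of (2b), $\cC$ takes values in $\PrLR$ and $\pi$ is
also a cocartesian fibration. By (C), $\cE=\int_\cX\cC$ is presentable.

The morphisms $(V,d)\to(U,c)$ over $f\colon V\to U$ form the space
$\Map(d,f^*c)\simeq\Map(f_!d,c)$. This gives the usual formula
\begin{equation}\label{eq:colim}\tag{$*$}
\colim_i\,(U_i,c_i)\simeq\bigl(U,\colim_iu_{i!}c_i\bigr),
\end{equation}
where $u_i\colon U_i\to U$ is the colimit cocone in $\cX$: the morphisms from either side
to $(T,t)$ over $g\colon U\to T$ form the space $\lim_i\Map(c_i,u_i^*g^*t)$. Dually,
$\lim_i(U_i,c_i)\simeq(\lim_iU_i,\lim_i\mathrm{pr}_i^*c_i)$. In particular, $\pi$ preserves
limits and colimits. The morphisms inverted by $\pi$ are therefore stable under pullback,
and they span a subfunctor
\[
\cD\colon\cE^\op\to\Cat,\qquad \cD(U,c)=\cC(U)_{/c}\subset\cE_{/(U,c)},
\]
which sends the morphism given by $f\colon V\to U$ and $\varphi\colon d\to f^*c$ to
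$\varphi^*\circ f^*$.

\emph{We claim that $\cD$ takes small colimits in $\cE$ to limits.} Since $\cC$ is a sheaf
and slicing commutes with limits of $\infty$-categories, we have
\begin{equation}\label{eq:sheaf}\tag{$**$}
\cC(U)_{/a}\xrightarrow{\ \sim\ }\lim_i\cC(U_i)_{/u_i^*a}
\qquad\text{for $U=\colim_iU_i$ and $a\in\cC(U)$.}
\end{equation}
By (A), we need only consider a coproduct or a pushout $(U,c)=\colim_i(U_i,c_i)$. For a
coproduct, the maps $c_i\to u_i^*c$ are invertible, since by \eqref{eq:colim} they form the
unit of the adjoint equivalence $\prod_i\cC(U_i)\rightleftarrows\cC(U)$; the claim is then
\eqref{eq:sheaf} with $a=c$. For a pushout, take the limit over $i$ of the squares (2c) for
$u_i$ and $c_i$.\footnote{These squares are functorial in $i$. The functor $W\mapsto(W,0)$
is left adjoint to $\pi$, and they are the images under $\cD$ of the naturality squares of
its counit at the cocartesian morphisms $(U_i,c_i)\to(U,u_{i!}c_i)$.} Their upper right
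corner is constant with value $\cC(U)_{/0}$, and the indexing category is weakly
contractible, so the result is a cartesian square
\[
\begin{tikzcd}
\lim_i\cC(U)_{/u_{i!}c_i}\ar[r]\ar[d] & \cC(U)_{/0}\ar[d]\\
\lim_i\cC(U_i)_{/c_i}\ar[r] & \lim_i\cC(U_i)_{/0}.
\end{tikzcd}
\]
The right arrow is \eqref{eq:sheaf} with $a=0$, so the left arrow is an equivalence. Its
source is $\cC(U)_{/c}$ by \eqref{eq:colim} and (1b), and the claim follows.

By (B), it remains to prove that, for any small colimit $(U,c)=\colim_i(U_i,c_i)$, the
adjunction
\[
\colim\colon\lim_i\cE_{/(U_i,c_i)}\rightleftarrows\cE_{/(U,c)}\,:\Phi
\]
is an equivalence, where $\Phi$ is given by pullback. The functor $\pi$ inverts the unit
and the counit, because it preserves limits and colimits and $\cX$ is an $\infty$-topos.
Hence the adjunction restricts to an adjunction between the fibers over each object
$f\colon V\to U$ of $\cX_{/U}\simeq\lim_i\cX_{/U_i}$, with the same unit and counit (cf.\
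\cite[\S7.3.2]{HA}), and it is enough to see that $\Phi$ is an equivalence on this fiber.
Let $V_i=V\times_UU_i$, with projections $v_i\colon V_i\to V$ and $f_i\colon V_i\to U_i$.
On the fiber over $f$, $\Phi$ is the functor
\[
\cD(V,f^*c)\to\lim_i\cD(V_i,f_i^*c_i)
\]
induced by the pullback of our cocone along $(V,f^*c)\to(U,c)$. This pullback is again a
colimit cocone by \eqref{eq:colim}, since $V\simeq\colim_iV_i$ and, by (3),
$f^*c\simeq\colim_if^*u_{i!}c_i\simeq\colim_iv_{i!}f_i^*c_i$. We conclude by the claim.
\end{proof}

\begin{remark}\label{rmk:presentable}
We quoted (C) for brevity, as is done in \cite{Hoy}, but the presentability of $\cE$ can
also be checked by hand. It was needed only to apply (B). Without it, we have shown that
$\cE$ is locally small and cocomplete, and that its colimits are stable under pullback
along cartesian morphisms. It is therefore enough to find a small set of objects that
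detects equivalences, and to show that each object is $\kappa$-compact for some $\kappa$.

Consider the pairs $(U,c)$, where $U$ runs through a small set generating $\cX$ under
colimits and $c$ through a small set generating $\cC(U)$ under colimits and containing $0$.
If a morphism is inverted by all the functors $\Map((U,c),-)$, then taking $c=0$ shows that
it is inverted by $\pi$, so we may regard it as a morphism of some $\cC(V)$. It is then
inverted by $f^*$ for every $f\colon U\to V$ with $U$ a generator, and so it is invertible
by the sheaf condition.

Now choose $\kappa$ such that $U\in\cX$ and $c\in\cC(U)$ are $\kappa$-compact, and let
$y=(V,d)$ be the colimit of a diagram $y_k=(V_k,d_k)$ indexed by a $\kappa$-filtered poset.
The map $\colim_k\Map((U,c),y_k)\to\Map((U,c),y)$ lies over the equivalence
$\colim_k\Map(U,V_k)\simeq\Map(U,V)$. After passing to a tail of the poset, a given
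$f\colon U\to V$ comes from compatible maps $f_k\colon U\to V_k$, and the map on fibers
over $f$ is obtained by applying $\Map(c,-)$ to $\colim_kf_k^*d_k\to f^*d$. If we identify
$T\in\cX$ with $(T,*)\in\cE$, the latter morphism is the composite
\[
\colim_k\,y_k\times_{V_k}U\to\colim_k\,\colim_{l\geq k}\,y_k\times_{V_l}U
\to\colim_k\,y_k\times_VU\to y\times_VU.
\]
The first arrow is invertible because the diagonal is cofinal in the poset of pairs
$k\leq l$. For the second, fix $k$. The cocone $y_k\times_{V_l}U\to y_k\times_VU$ consists
of cartesian morphisms, and it lies over a colimit cocone since filtered colimits in $\cX$
are left exact. It is thus a colimit cocone by \eqref{eq:colim} and the sheaf condition.
The third arrow is invertible because $y\times_VU\to y$ is cartesian. Hence $(U,c)$ is
$\kappa$-compact.
\end{remark}

\begin{remark}
Assume that each $\cC(U)$ has initial and final objects, preserved by restriction, and that
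$\int_\cX\cC$ is an $\infty$-topos. It is noted in \cite[Remark 3]{Hoy} that all the
hypotheses of Theorem~\ref{thm} then hold as soon as (2b) does, and the necessity of (2b)
is left open. In fact (2b) holds as well. Since $\pi$ has the right adjoint $U\mapsto(U,*)$,
it preserves pushouts, so for $f\colon V\to U$ the pushout of
$(V,c)\leftarrow(V,0)\to(U,0)$ has the form $(U,c')$. Computing the morphisms
$(U,c')\to(U,d)$ over the identity of $U$, we find that $\Map(c',d)\simeq\Map(c,f^*d)$
naturally in $d$, so that $c'=f_!c$.
\end{remark}

For completeness, we recall how the description of $\infty$-loci and Joyal's conjecture are
deduced from Theorem~\ref{thm}, following \cite[Corollary 5 and Example 7]{Hoy}.

\begin{corollary}[Hoyois]\label{cor}
A presentable $\infty$-category $\cC$ is an $\infty$-locus if and only if its weakly
contractible colimits are van Kampen.
\end{corollary}

\begin{proof}
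The condition is necessary because $\cC$, as the fiber over the point, is a full
subcategory of the total category that is closed under pullbacks and weakly contractible
colimits. Conversely, the sheaf $U\mapsto\Fun(U,\cC)$ satisfies (1a), (2a), (2b), and (3),
since colimits and left Kan extensions are computed pointwise. As
$\Fun(U,\cC)_{/c}\simeq\lim_{u\in U}\cC_{/c(u)}$, conditions (1b) and (2c) reduce to the
case $U=*$. There (1b) is part of the assumption, and so is (2c): it is the van Kampen
condition for the diagram $V^\triangleleft\to\cC$ that extends $c\colon V\to\cC$ by an
initial object.
\end{proof}

\begin{example}
Let $\cC$ be presentable and stable. Taking cofibers gives an equivalence
$\cC_{/c}\simeq\cC_{c/}$, natural in $c\in\cC^\op$. Since $\cC_{c/}\to\cC$ is the left
fibration classified by $\Map(c,-)$, the functor $c\mapsto\cC_{c/}$ takes colimits to
limits in $(\Cat)_{/\cC}$, and hence takes weakly contractible colimits to limits in
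$\Cat$. By Corollary~\ref{cor}, $\cC$ is an $\infty$-locus.
\end{example}

\begin{thebibliography}{GHN}

\bibitem[GHN]{GHN}
D.~Gepner, R.~Haugseng, and T.~Nikolaus, \emph{Lax colimits and free fibrations in
$\infty$-categories}, Doc. Math. \textbf{22} (2017), 1225--1266, arXiv:1501.02161.

\bibitem[Hoy]{Hoy}
M.~Hoyois, \emph{Topoi of parametrized objects}, Theory Appl. Categ. \textbf{34} (2019),
243--248. Numbering refers to arXiv:1611.02267.

\bibitem[HTT]{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies, vol.~170, Princeton
University Press, 2009.

\bibitem[HA]{HA}
J.~Lurie, \emph{Higher Algebra}, September 2017.

\bibitem[MW]{MW}
L.~Martini and S.~Wolf, \emph{Colimits and cocompletions in internal higher category
theory}, arXiv:2111.14495.

\bibitem[Str]{Str}
T.~Streicher, \emph{Fibered categories \`a la Jean B\'enabou}, arXiv:1801.02927.

\end{thebibliography}

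\end{document}
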